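# A short proof of the Duong–Ottobre theorem on generator splittings and pre-GENERIC structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong and Ottobre related the symmetric–antisymmetric splitting of a Markov generator to the pre-GENERIC form of its Fokker–Planck equation. We give a short, self-contained proof. One direction applies the minimum principle to $e^r-1-r$, which also makes the original convexity and differentiability hypotheses unnecessary. The other direction subtracts two first-order optimality conditions. We also show that the converse, if read with an arbitrary entropy, is false as printed, and we prove the correct statement in that generality.

## 1. Introduction

Let $L$ generate a Markov process with invariant density $\mu$. The main theorem of Duong and Ottobre [DO, Theorem 4.1] has two halves.

**(I)** Split $L=L_s+L_a$ into its symmetric and antisymmetric parts in $L^2(\mu)$. Under an orthogonality condition on $L_a$, the Fokker–Planck equation is pre-GENERIC for the relative entropy $S_\mu$, with an explicit dissipation potential built from $L_s$.

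**(II)** Conversely, a pre-GENERIC form whose Lagrangian is twice differentiable at equilibrium yields such a splitting.

### Previous proofs

The only proof of the whole statement that I know is the one in [DO]. It builds on Mielke, Peletier and Renger [MPR] and on Kraaij, Lazarescu, Maes and Peletier [KLMP].

For (I), it assumes that the Hamiltonian of $L_s$ is convex and Fréchet differentiable. It then expands exponentials to second order inside $L_s$, and controls the remainder by a further integrability hypothesis [DO, Assumption 4.1].

For (II), it passes from the gradient flow to a reversible Hamiltonian [KLMP, Theorem 3.4], then to a time-symmetric Lagrangian, and then to detailed balance [MPR, Theorem 3.3]. The last theorem contains the main work, a comparison of mixed second derivatives of an auxiliary function. A version of that comparison appears in the proof of [DO, Proposition 5.2]. No argument is given for the antisymmetry of the remaining part.

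For Riemannian gradient flows of finite Markov chains, Dietert [D] obtains detailed balance by linearising at equilibrium, assuming a $C^1$ metric and a $C^2$ entropy. See also Brooks and Maas [BM].

### What is new

* **Theorem A proves (I) with fewer hypotheses.** One identity gives both the convexity of the Hamiltonian and its derivative. The expansion inside $L_s$ disappears, together with the convexity, differentiability and remainder hypotheses.
* **Theorem B proves (II) directly, including the antisymmetry.** It uses neither of the two cited theorems, nor any time-reversal symmetry.
* **The role of the entropy in (II) is settled.** The printed statement allows any $C^1$ entropy $S$, whereas its proof uses $S=S_\mu$. Section 5 shows that the printed conclusion fails for general $S$. Theorem B proves it for $S_\mu$, and shows that for every $S$ it holds with the Hessian of $S$ as the bilinear form.

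The formula for the potential and the reflection identity in Section 3 come from [MPR] and [DO]. Convexity of $e^{-\xi}Le^\xi$ is familiar in large deviation theory [FK]. Linearisation at equilibrium goes back to Onsager [O]. Our use of it, and our counterexample, adapt ideas of [D].

## 2. Setting and statements

Let $\mu>0$ be the invariant probability density on $\mathbb R^d$, and write
$$
\langle f,g\rangle=\int fg\,\mu\,dx,\qquad (v,\xi)=\int v\,\xi\,dx .
$$
An asterisk denotes the adjoint for the first pairing, and a prime the formal adjoint for the second. The Fokker–Planck equation is $\dot\rho=L'\rho$, and $L'\mu=0$. States $\rho$ range over a set of positive densities containing $\mu$.

As in [DO], $\mathrm d$ denotes the linear functional given by the directional derivatives. Thus
$$
S_\mu(\rho)=\int\rho\log\frac\rho\mu\,dx,\qquad \mathrm dS_\mu(\rho)=1+\log\frac\rho\mu .
$$

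### Pre-GENERIC form

At each state we have a vector space $X_\rho$ of functions, large enough that a velocity $v$ is determined by the numbers $(v,\xi)$ with $\xi\in X_\rho$. A *dissipation potential* is a family of convex, even functions $\psi^\star(\rho;\cdot):X_\rho\to[0,\infty)$ that vanish at $0$. Its Legendre transform
$$
\psi(\rho;v)=\sup_{\xi\in X_\rho}\{(v,\xi)-\psi^\star(\rho;\xi)\}
$$
is then also convex, even, nonnegative and zero at $0$.

This is the meaning of "dissipation potential" in the proof of [DO, Theorem 4.1]. Strict convexity cannot be required there, because the potential constructed is unchanged when a constant is added to $\xi$.

The Fokker–Planck equation is *pre-GENERIC* for $(S,\psi,\psi^\star,W)$ if, at every state,
$$
L'\rho-W(\rho)=\mathrm d_\xi\psi^\star\big(\rho;-\tfrac12\mathrm dS(\rho)\big),
\qquad \big(W(\rho),\mathrm dS(\rho)\big)=0. \tag{1}
$$
The *Lagrangian* $\Lambda$, called $\tilde{\mathscr L}$ in [DO], is the Legendre transform of
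$$
\xi\mapsto\psi^\star\big(\rho;\xi-\tfrac12\mathrm dS(\rho)\big)-\psi^\star\big(\rho;-\tfrac12\mathrm dS(\rho)\big).
$$
Translating $\xi$ gives
$$
\Lambda(\rho;v)=\psi(\rho;v)+\psi^\star\big(\rho;-\tfrac12\mathrm dS(\rho)\big)+\tfrac12\big(v,\mathrm dS(\rho)\big). \tag{2}
$$
Under (1) we have
$$
\Lambda\ge0,\qquad \Lambda\big(\rho;L'\rho-W(\rho)\big)=0. \tag{3}
$$
The inequality follows from the definition of $\psi$. The equality holds because a convex function lies above its tangent, so the supremum defining $\psi$ is attained at $-\frac12\mathrm dS(\rho)$. Together with orthogonality, this equality is the variational formulation of pre-GENERIC in [DO].

### From the splitting to pre-GENERIC form

Let $D$ be the domain of the linear symmetric operator $L_s=\frac12(L+L^*)$, and set
$$
H(\rho;\xi)=\int e^{-\xi}(L_se^{\xi})\,\rho\,dx,\qquad (L_s'\rho,\xi)=\int (L_s\xi)\,\rho\,dx .
$$
We assume only that these objects are defined. That is, $X_\rho$ contains $1$ and $\log(\rho/\mu)$, and for each $\xi\in X_\rho$ we have $\xi,e^\xi\in D$ and both integrals converge absolutely.

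**Theorem A.** *The function*
$$
\Psi^\star(\rho;\xi)=H\big(\rho;\tfrac12\mathrm dS_\mu(\rho)+\xi\big)-H\big(\rho;\tfrac12\mathrm dS_\mu(\rho)\big)
$$
*is a dissipation potential, and*
$$
L_s'\rho=\mathrm d_\xi\Psi^\star\big(\rho;-\tfrac12\mathrm dS_\mu(\rho)\big).
$$
*Hence, if $(L_a'(\rho),\mathrm dS_\mu(\rho))=0$ at every state, the Fokker–Planck equation is pre-GENERIC for $(S_\mu,\Psi,\Psi^\star,L_a')$. The map $L_a'$ need not be linear.*

Since $\Psi^\star$ is a translate of $H$, it inherits any further smoothness assumed of $H$.

### From pre-GENERIC form to the splitting

The converse refers to the adjoint $W'$, so here $L'$ and $W$ are linear. Nonlinear $W$ is discussed after the proof.

Let $T$ and $V$ be the vector spaces of integrable functions in which the state and the velocity are varied, with $L'$ and $W$ mapping $T$ into $V$. We need twice differentiability of $\Lambda$ at $(\mu;0)$ only in the following weak form.

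> **(R)** On each finite-dimensional subspace of $T\times V$, the function $(a,v)\mapsto\Lambda(\mu+a;v)$ is defined and differentiable near the origin, and twice differentiable at the origin.

As in [DO], operator identities are asserted on test functions, on which $L$ and $W'$ are taken to be defined. Here these are the functions $c+a/\mu$ with $c\in\mathbb R$ and $a\in T$. Symmetry and antisymmetry then pass to the closures.

**Theorem B.** *Assume (1) and (R), and put $G=L'-W$.*

*(i) For any entropy $S$, we have $G\mu=W\mu=0$. The Hessian*
$$
B(a,w)=\frac{d}{dt}\Big|_{t=0}\big(w,\mathrm dS(\mu+ta)\big),\qquad a\in T,\ w\in V,
$$
*exists and is bilinear, and for all $a,b\in T$,*
$$
B(a,Gb)=B(b,Ga),\qquad B(a,Wb)=-B(b,Wa). \tag{4}
$$

*(ii) If $S=S_\mu$, then $L-W'$ is symmetric and $W'$ is antisymmetric in $L^2(\mu)$. Thus $L=(L-W')+W'$ is the symmetric–antisymmetric splitting of $L$.*

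## 3. Proof of Theorem A

Besides linearity and symmetry, we use only $L_s1=0$ and the following standard property.

**Minimum principle.** *Let $k(x,y)=\sum_{i=1}^n c_i(x)f_i(y)$, with $c_i$ measurable and $f_i\in D$. If $k\ge0$ and $k(x,x)=0$ for all $x$, then $\sum_i c_i\,L_sf_i\ge0$ almost everywhere.*

If $L_s$ is read as a pointwise diffusion or jump operator, this just says that $L_s$ applied to a function is nonnegative at a global minimum of that function.

If $L$ is read as the generator of the Markov semigroup $P_t$ on $L^2(\mu)$, take $D=D(L)\cap D(L^*)$. The adjoint semigroup $P_t^*$ has generator $L^*$. It is given by Markov kernels, namely those of the time-reversed stationary process. So $R_t=\frac12(P_t+P_t^*)$ is a Markov kernel, and $(R_tf-f)/t\to L_sf$ in $L^2(\mu)$ for $f\in D$. This gives $L_s1=0$, and also
$$
0\le\frac1t\int k(\cdot,y)\,R_t(\cdot,dy)=\sum_i c_i\,\frac{R_tf_i-f_i}{t}\longrightarrow\sum_i c_i\,L_sf_i
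$$
in $\mu$-measure, which proves the principle. If $L_a$ depends on the law of the process, apply this argument with the law frozen at $\mu$.

Now fix $\rho$ and omit it from the arguments of $H$ and $\Psi^\star$.

**Step 1: convexity and the derivative.** The function $\varphi(r)=e^r-1-r$ is convex and nonnegative. Its power series gives, for $|\varepsilon|\le1$,
$$
0\le\varphi(\varepsilon r)\le\varepsilon^2\varphi(|r|)\le\varepsilon^2\big(\varphi(r)+\varphi(-r)\big).
$$
Consider the kernel
$$
k_\xi(x,y)=\varphi\big(\xi(y)-\xi(x)\big)=e^{-\xi(x)}e^{\xi(y)}-\xi(y)+\xi(x)-1,
$$
which vanishes on the diagonal. Apply $L_s$ in $y$, set $y=x$, and integrate against $\rho$. The result is
$$
N(\xi):=H(\xi)-(L_s'\rho,\xi).
$$
By the minimum principle, this operation preserves linear inequalities among the kernels $k_\xi$. Hence $N$ is convex, and
$$
0\le N(\varepsilon\xi)\le\varepsilon^2\big(N(\xi)+N(-\xi)\big),\qquad |\varepsilon|\le1 .
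$$
So $H$ is convex and $\mathrm dH(0)=L_s'\rho$. By translation, $\Psi^\star$ is convex and its derivative at $-\frac12\mathrm dS_\mu(\rho)$ is $L_s'\rho$.

**Step 2: evenness and positivity.** Put $\ell=\log(\rho/\mu)$. The symmetry of $L_s$ gives the reflection identity
$$
H(\xi)=\langle e^{\ell-\xi},L_se^{\xi}\rangle=H(\ell-\xi).
$$
Adding a constant to $\xi$ does not change $H$. Therefore $\Psi^\star(\xi)=H(\ell/2+\xi)-H(\ell/2)$, which is even. An even convex function that vanishes at $0$ is nonnegative, so $\Psi^\star$ is a dissipation potential.

Finally, $L'\rho-L_a'(\rho)=L_s'\rho$. With the assumed orthogonality, this is (1). ∎

## 4. Proof of Theorem B

**Step 1: both parts vanish at equilibrium.** Since $L'\mu=0$, we have $G\mu=-W\mu$, and so $(G\mu,\mathrm dS(\mu))=0$. By (2) and (3),
$$
\psi(\mu;G\mu)+\psi^\star\big(\mu;-\tfrac12\mathrm dS(\mu)\big)=0 .
$$
Both terms are nonnegative, so $-\frac12\mathrm dS(\mu)$ minimises $\psi^\star(\mu;\cdot)$. By (1), the derivative there is $G\mu$. Hence $G\mu=W\mu=0$.

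**Step 2: symmetry.** Fix $a\in T$ and $w\in V$, and let $\rho_t=\mu+ta$ for small $|t|$. Then $G\rho_t=tGa$. Write $\partial_w$ for the derivative in the velocity variable along $w$.

The function $\Lambda(\rho_t;\cdot)$ is minimal at $tGa$, and $\psi(\rho_t;\cdot)$ is minimal at $0$. In view of (2), the two first-order conditions are
$$
\partial_w\Lambda(\rho_t;tGa)=0,\qquad \partial_w\Lambda(\rho_t;0)=\tfrac12\big(w,\mathrm dS(\rho_t)\big).
$$
Subtract them, and use the differentiability of $\partial_w\Lambda$ at $(\mu;0)$. The derivatives in the state variable cancel, leaving
$$
\big(w,\mathrm dS(\rho_t)\big)=2\big[\partial_w\Lambda(\rho_t;0)-\partial_w\Lambda(\rho_t;tGa)\big]=-2t\,C(Ga,w)+o(t). \tag{5}
$$
Here $C$ is the Hessian of $\Lambda(\mu;\cdot)$ at $0$, a symmetric bilinear form on $V$. Thus $B$ exists and $B(a,w)=-2C(Ga,w)$. In particular
$$
B(a,Gb)=-2C(Ga,Gb),
$$
which is symmetric in $a$ and $b$.

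**Step 3: antisymmetry.** We have $W\rho_t=tWa$. Orthogonality and (5) give
$$
0=\big(W\rho_t,\mathrm dS(\rho_t)\big)=t^2B(a,Wa)+o(t^2).
$$
So $B(a,Wa)=0$ for all $a\in T$, and polarisation completes the proof of (i).

**Step 4: the relative entropy.** Let $S=S_\mu$. At $t=0$, equation (5) says that $\int w\,dx=0$ for every $w\in V$.

If $\mu f\in T$, then $f$ is bounded, because $\mu(1\pm tf)>0$ for small $t$. Hence $t^{-1}\log(1+tf)\to f$ uniformly, and $B(\mu f,w)=(w,f)$. For $\mu f,\mu g\in T$, the identities (4) become
$$
\big(G(\mu g),f\big)=\big(G(\mu f),g\big),\qquad \big(W(\mu g),f\big)=-\big(W(\mu f),g\big).
$$
Adding constants to $f$ and $g$ changes none of these terms, since $G\mu=W\mu=0$ and elements of $V$ have integral zero. By the definition of the prime, we conclude that
$$
\langle g,(L-W')f\rangle=\langle f,(L-W')g\rangle,\qquad \langle g,W'f\rangle=-\langle f,W'g\rangle
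$$
for all test functions $f$ and $g$. ∎

**Remark (nonlinear $W$).** Steps 1 and 2 use only the linearity of $G$. The symmetry statement therefore also holds when $L'$ and $W$ share a nonlinear term.

Antisymmetry then applies to the linearisation. Suppose that $S=S_\mu$, that $\int W(\rho)\,dx=0$ at every state, and that $t^{-1}W(\mu+ta)\to\dot Wa$ in $L^1$ with $\dot W$ linear. Dividing the orthogonality relation by $t^2$ gives $(\dot W(\mu f),f)=0$, and we polarise as before.

## 5. Part (ii) fails for a general entropy

This section is not needed for the proofs above. It shows that the conclusion of Theorem B(ii) cannot be claimed for arbitrary $S$.

Let $\mu$ be the standard Gaussian density on $\mathbb R$, and put
$$
p(x)=\sin x,\qquad q(x)=\tfrac12\sin^3x,\qquad \lambda=\langle p,q\rangle\in(0,\tfrac12).
$$
Both $p$ and $q$ have mean zero. Consider the process that jumps at rate one from $x$ to a point with density $y\mapsto(1+p(x)q(y))\mu(y)$. Its generator is the bounded operator
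$$
Lf=\langle f,1\rangle+\langle f,q\rangle\,p-f .
$$
It is not symmetric in $L^2(\mu)$, because $p$ and $q$ are linearly independent.

A probability measure $\nu$ is invariant exactly when $\nu=(1+mq)\mu$ with $m=\int p\,d\nu$. This forces $m=\lambda m$, so $\mu$ is the unique invariant law.

Define operators on $L^2(\mu)$ by
$$
\Pi_0h=\langle h,1\rangle,\qquad \Pi_1h=\lambda^{-1}\langle h,p\rangle\,q,\qquad \Pi_2=I-\Pi_0-\Pi_1 .
$$
They satisfy $\Pi_i\Pi_j=\delta_{ij}\Pi_i$, and
$$
L'(\mu h)=-\mu Kh,\qquad K=(1-\lambda)\Pi_1+\Pi_2 .
$$
Let $M=\sum_i\Pi_i^*\Pi_i$. Then $M\ge\frac13I$, because $h=\sum_i\Pi_ih$. Moreover
$$
MK=(1-\lambda)\Pi_1^*\Pi_1+\Pi_2^*\Pi_2
$$
is symmetric and nonnegative.

Take as states the densities $\mu h$ with $0<h\in C_b^\infty$. These are positive Schwartz functions, and the flow preserves this class. Set
$$
W=0,\qquad S(\mu h)=\tfrac12\langle h,MKh\rangle,\qquad \psi^\star(\rho;\xi)=\langle\xi,M^{-1}\xi\rangle,\qquad \psi(\rho;\mu g)=\tfrac14\langle g,Mg\rangle .
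$$
The two potentials are Legendre duals, and they are smooth, even and strictly convex. Since $\mathrm dS(\mu h)=MKh$ and $\mathrm d_\xi\psi^\star(\rho;\xi)=2\mu M^{-1}\xi$, equation (1) holds. The Lagrangian
$$
\Lambda(\mu h;\mu g)=\tfrac14\big\langle g+Kh,\,M(g+Kh)\big\rangle
$$
is a bounded quadratic form in $(h,g)$, so it is twice Fréchet differentiable.

The hypotheses of the printed converse are thus satisfied, but $L-W'=L$ is not symmetric in $L^2(\mu)$. For a general entropy the conclusion must be replaced by Theorem B(i).

## References

Numbered items of [DO] refer to its arXiv version.

[BM] M. Brooks and J. Maas, *Characterisation of gradient flows for a given functional*, arXiv:2209.11149.

[D] H. Dietert, *Characterisation of gradient flows on finite state Markov chains*, Electron. Commun. Probab. 20 (2015), no. 29; arXiv:1405.2552.

[DO] M. H. Duong and M. Ottobre, *Non-reversible processes: GENERIC, hypocoercivity and fluctuations*, Nonlinearity 36 (2023), 1617; arXiv:2111.00286.

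[FK] J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes*, American Mathematical Society, 2006.

[KLMP] R. C. Kraaij, A. Lazarescu, C. Maes and M. A. Peletier, *Fluctuation symmetry leads to GENERIC equations with non-quadratic dissipation*, Stochastic Process. Appl. 130 (2020), 139–170; arXiv:1712.10217.

[MPR] A. Mielke, M. A. Peletier and D. R. M. Renger, *On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion*, Potential Anal. 41 (2014), 1293–1327; arXiv:1312.7591.

[O] L. Onsager, *Reciprocal relations in irreversible processes I*, Phys. Rev. 37 (1931), 405–426.
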